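\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Nearly Representable Matroids]{On nearly representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a finite prime field or $GF(4)$. We characterize the highly connected matroids $M$ such that, for every element $e$, at least one of $M\ba e$ and $M/e$ is $\F$-representable. They are the matroids that differ from an $\F$-representable matroid in at most one basis. The highly connected excluded minors for this property are obtained from $\F$-representable matroids by changing the status of two complementary sets. We also show that the relaxations of binary matroids contain an infinite antichain, answering a question in a paper of Oxley and Taylor.
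\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Much of the theory of matroid representation concerns matroids that only narrowly fail to be representable. For a minor-closed class $\cM$, let $\cZ(\cM)$ consist of the matroids $M$ such that, for every element $e$, at least one of $M\ba e$ and $M/e$ is in $\cM$. This class is minor-closed and contains every excluded minor for $\cM$. Its members are the matroids that are \textit{fragile} with respect to the set of those excluded minors (see \cite{MWZ}). When $\cM$ is the class of binary matroids, Oxley \cite{list} described the members of $\cZ(\cM)$, and Oxley and Taylor \cite{OT} found its excluded minors. Kingan and Lemos \cite{KL} treated the class of graphic matroids. Beyond these cases, structure theorems for fragile matroids, such as \cite{CMZW}, have assumed that the fragile matroid is itself representable. We know of no analogue of Oxley's theorem for any field with more than two elements. In this paper, we prove analogues of the theorems of \cite{list} and \cite{OT} for highly connected matroids over every finite prime field. Our terminology is that of \cite{book}, except that a $k$-connected matroid is always required to have at least $2k$ elements.

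\textit{Relaxing} a circuit-hyperplane $H$ of a matroid means adding $H$ to its set of bases. A basis $H$ of a matroid $M$ is \textit{free} if $H$ and $E(M)-H$ are non-empty and $H\cup e$ is a circuit for all $e$ in $E(M)-H$. Removing a free basis from the set of bases gives a matroid in which $H$ is a circuit-hyperplane \cite[Section 1.5, Exercise 14]{book}. This operation, called \textit{tightening}, is the inverse of relaxation. We refer to either operation as \textit{toggling} $H$. Let $\cR(\cM)$ consist of the members of $\cM$ and the matroids obtained from them by toggling one set. Let $\cD(\cM)$ consist of the matroids obtained from members of $\cM$ by toggling a set and then toggling its complement.

In the next three theorems, $\F$ is $GF(p)$ for a prime $p$, or is $GF(4)$. Moreover, $\cM$ is the class of $\F$-representable matroids that have no minor in some given finite set of matroids. The principal case is that this set is empty, but $\cM$ could also be, for example, the class of regular matroids. Section \ref{prelim} contains some preliminaries, and Section \ref{pivots} proves a Ramsey-type lemma for matrices. In Section \ref{main}, we use these to prove the main result and its companion, which are as follows.

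\begin{theorem}
\label{structure}
There is an integer $k$ such that a $k$-connected matroid is in $\cZ(\cM)$ if and only if it is in $\cR(\cM)$.
\end{theorem}

\begin{theorem}
\label{excluded}
There is an integer $k$ such that a $k$-connected matroid is an excluded minor for $\cZ(\cM)$ if and only if it is in $\cD(\cM)$.
\end{theorem}

Both theorems rest on the next result, which needs information about only a small proportion of the elements. It says that one representable matroid accounts for all of the representable single-element minors at once.

\begin{theorem}
\label{global}
For each $\varepsilon>0$, there is an integer $k$ with the following property. Let $M$ be a $k$-connected matroid having at least $\varepsilon|E(M)|$ elements $e$ for which $M\ba e$ or $M/e$ is $\F$-representable. Then there is an $\F$-representable matroid $N$, with the same ground set and rank as $M$, such that
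\begin{enumerate}
\item[(i)] $N\ba e=M\ba e$ whenever $M\ba e$ is $\F$-representable; and
\item[(ii)] $N/e=M/e$ whenever $M/e$ is $\F$-representable.
\end{enumerate}
\end{theorem}

The binary case is governed by the single excluded minor $U_{2,4}$. Our proofs use no information about the excluded minors for $\F$-representability, and they do not use the announced proof of Rota's Conjecture \cite{GGW}. Their one deep ingredient is Geelen and Whittle's bound on the number of inequivalent representations of a $4$-connected matroid \cite{GW}. That bound is the only reason for the restriction on $\F$. The proofs apply to any finite field over which sufficiently connected matroids have boundedly many inequivalent representations, a property that has been announced for all finite fields (see \cite{GGW}).

Some connectivity hypothesis is needed, since long lines are in $\cZ(\cM)-\cR(\cM)$ when $\cM$ is the class of all $\F$-representable matroids. Our values of $k$ come from Ramsey's Theorem and are very large. Unlike \cite{list} and \cite{OT}, we do not describe the matroids of low connectivity.

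In Section \ref{complexity}, we show that relaxations, double relaxations and, when $|\F|>2$, tightenings all occur with arbitrarily high connectivity. Oxley and Taylor \cite{OT} record a referee's question as to whether the relaxations of binary matroids contain an infinite antichain. We end by showing that they do.

\section{Preliminaries}
\label{prelim}

This section collects some facts about connectivity, toggling, and representations. As usual, $\lambda(X)=r(X)+r(E-X)-r(E)$. By our convention, a matroid on $E$ is $k$-connected if $|E|\geq 2k$ and
$\lambda(X)\geq\min\{|X|,|E-X|,k-1\}$ for all $X\subseteq E$. The following is standard (see \cite[Chapter 8]{book}), and we shall use it without comment.

\begin{lemma}
Let $M$ be $k$-connected, where $k\geq 2$. Then all circuits and cocircuits of $M$ have at least $k$ elements, and $M\ba e$ and $M/e$ are $(k-1)$-connected for all $e$ in $E(M)$.
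\end{lemma}

The next lemma goes back to Truemper \cite{truemper}.

\begin{lemma}
\label{onebasis}
Let $M$ and $M'$ be matroids on $E$, where $M$ has no loops or coloops. Then $M'$ is obtained from $M$ by toggling $H$ if and only if $H$ is the unique set that is a basis of exactly one of $M$ and $M'$, and these matroids have a common basis.
\end{lemma}

\begin{proof}
One direction is the definition. For the other, write $\{M,M'\}=\{M_1,M_2\}$, where $H$ is a basis of $M_2$. Then $M_2$ has no loops or coloops, and $H$ contains a circuit $C$ of $M_1$. As $H$ is the only basis of $M_2$ containing $C$, the set $C$ spans $E-H$ in $M_2$. Thus each element of $H-C$ is a coloop of $M_2$, so $H=C$. Dually, $E-H$ is a cocircuit of $M_1$.
\end{proof}

The following is essentially a result of Kahn \cite{kahn}.

\begin{lemma}
\label{toggle}
Let $M'$ be obtained from $M$ by toggling $H$.
\begin{enumerate}
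\item[(i)] If $e\in H$, then $M'\ba e=M\ba e$. If $e\notin H$, then $M'/e=M/e$.
\item[(ii)] Suppose $M$ is $k$-connected, where $k\geq 3$. Then $M'$ is $(k-1)$-connected. If $e\in H$, then $M'/e$ is obtained from $M/e$ by toggling $H-e$. If $e\notin H$, then $M'\ba e$ is obtained from $M\ba e$ by toggling $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two rank functions differ only at $H$, where they differ by one. This gives (i). In (ii), both $H$ and its complement have at least $k-1$ elements, so $\lambda_{M'}(H)\geq k-2$ and $M'$ is $(k-1)$-connected. The rest follows from Lemma \ref{onebasis}.
\end{proof}

A matrix representing a rank-$r$ matroid will always have $r$ rows. Two such matrices are \textit{equivalent} if one can be obtained from the other by invertible row operations and column scalings. The next result is due to Geelen and Whittle \cite{GW} for prime fields, and to Kahn \cite{kahn4} for $GF(4)$.

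\begin{theorem}
\label{fewreps}
Let $\F$ be a finite prime field or $GF(4)$. There is a positive integer $c$ such that every $4$-connected matroid has at most $c$ inequivalent $\F$-representations.
\end{theorem}

We write $A\ba S$ for the result of deleting the columns in $S$ from a matrix $A$. The following way of combining representations is familiar from proofs of excluded-minor theorems (see \cite{GGK,MWZ}).

\begin{lemma}
\label{glue}
Let $S_1$ and $S_2$ be disjoint subsets of $E(M)$ such that $M\ba(S_1\cup S_2)$ is connected and has rank $r(M)$. Let $A_1$ and $A_2$ represent $M\ba S_1$ and $M\ba S_2$, and suppose that $A_1\ba S_2$ and $A_2\ba S_1$ are equivalent. Then, up to equivalence, there is a unique matrix $A$, with columns labeled by $E(M)$, such that $A\ba S_i$ is equivalent to $A_i$ for each $i$.
\end{lemma}

\begin{proof}
Replace $A_2$ by an equivalent matrix that agrees with $A_1$ on their common columns. Together, the two matrices define $A$. Let $A'$ be another matrix with the stated property. We may assume that $A\ba S_1=A'\ba S_1$, and that some basis avoiding $S_1\cup S_2$ labels an identity submatrix. Then $A'\ba S_2$ is obtained from $A\ba S_2$ by scaling rows and columns. These scalings fix $A\ba(S_1\cup S_2)$, which represents a connected matroid, so all rows are scaled by the same factor. Hence each column of $A'$ in $S_1$ is a non-zero multiple of the corresponding column of $A$.
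\end{proof}

The lemma does not assert that $A$ represents $M$.

Finally, let $A$ be a $B\times(E-B)$ matrix such that appending an identity matrix labeled by $B$ gives a representation of $M$. We call $A$ a \textit{reduced representation} of $M$ with respect to $B$. We shall use three standard facts. First, a square submatrix $A[I,J]$ is non-singular if and only if $(B-I)\cup J$ is a basis. Second, in that case, pivoting gives a reduced representation with respect to $(B-I)\cup J$. If $X\subseteq B-I$ and $Y\subseteq E-(B\cup J)$, then its submatrix indexed by $X$ and $Y$ is
\begin{equation}
\label{schur}
A[X,Y]-A[X,J]\,A[I,J]^{-1}A[I,Y].
\end{equation}
Third, if all cocircuits of $M$ have at least $g$ elements, then any two rows of $A$ differ in at least $g-2$ columns.

\section{Neutral Pivots}
\label{pivots}

In this section, $\F$ is an arbitrary finite field, of order $q$ and characteristic $p$. We show that a matrix with many rows, no two of which are nearly equal, admits a pivot for which the second term of \eqref{schur} vanishes. Such pivots appear in Geelen and Hoersch's treatment of fragility \cite{GH}. The submatrices on which we pivot resemble the chain circuits of Alecu and Lozin \cite{AL}. They have the following form.

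\begin{lemma}
\label{periodic}
Let $D$, $U$, and $L$ be $s\times s$ matrices over $\F$ such that $D-U$ and $D-L$ are non-singular. Let $m$ be a positive multiple of $p\,|GL_s(\F)|$. Let $T$ be the $m\times m$ block matrix in which each block on, above, or below the diagonal is $D$, $U$, or $L$, respectively. Let $P$ be the $ms\times s$ matrix formed by stacking $m$ identity matrices. Then $T$ is non-singular and $P^{\top}T^{-1}P=0$.
\end{lemma}

\begin{proof}
Suppose $Ty=Pv$, where $y$ has blocks $y_1,\ldots,y_m$. Thus, for all $a$,
\[
L\sum_{b<a}y_b+Dy_a+U\sum_{b>a}y_b=v.
\]
Subtracting consecutive equations gives $y_{a+1}=Gy_a$, where $G$ is the non-singular matrix $(D-U)^{-1}(D-L)$. As $m$ is divisible by $p$ times the order of $G$, we have $\sum_{a=0}^{m-1}G^a=0$. Hence $P^{\top}y=\sum_a y_a=0$. The first equation now reads $(D-U)y_1=v$. In particular, $v=0$ implies $y=0$, so $T$ is non-singular. As $P^{\top}T^{-1}Pv=0$ for all $v$, the lemma follows.
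\end{proof}

Suppose that the rows of a matrix are partitioned into classes, and so are its columns. A \textit{knot} is a pair $(I,J)$ of non-empty sets of rows and of columns, with $|I|\leq 4$ and $|J|\leq 8$, such that
\begin{enumerate}
\item[(i)] each row in $I$ has different entries in some two columns of $J$ that belong to the same class; and
\item[(ii)] each column in $J$ has different entries in some two rows of $I$ that belong to the same class.
\end{enumerate}
The proof of the next lemma begins with a partition into chains, of the kind studied for graphs by Atminas \cite{atminas}.

\begin{lemma}
\label{twins}
Let $A$ be an $R\times S$ matrix over $\F$, where each of $R$ and $S$ is partitioned into at most $\ell$ classes. Let $w=\ell\,4^{(q\ell)^2}$. If $|R|\geq 2w$ and there is no knot, then some two rows differ in at most $4qw|S|/|R|$ columns.
\end{lemma}

\begin{proof}
Let $R_0$ be a largest row class. For $j$ in $S$ and $\alpha$ in $\F$, let $R(j,\alpha)=\{i\in R_0:A_{ij}=\alpha\}$. Fix $\alpha$ and let $j$ range over one column class. The resulting sets form a chain under inclusion, since two incomparable sets would give a knot with two rows and two columns. We obtain at most $q\ell$ chains in this way. For such a chain $\mathcal C$, let $h_{\mathcal C}(i)$ be the number of its members that contain $i$. Each member of $\mathcal C$ has the form $\{i\in R_0:h_{\mathcal C}(i)\geq a\}$.

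\begin{sublemma}
\label{corner}
Let $\mathcal C$ and $\mathcal C'$ be two of the chains. Every non-empty subset $R'$ of $R_0$ contains a row at which each of $h_{\mathcal C}$ and $h_{\mathcal C'}$ attains its maximum or its minimum over $R'$.
\end{sublemma}

Assume not. Choose a set $I$ of at most four rows of $R'$ on which both maxima and both minima are attained. Take $i$ in $I$. For one of the two functions, say $h$, there are $i^-$ and $i^+$ in $I$ with $h(i^-)<h(i)<h(i^+)$. The corresponding chain has a member $R(j,\alpha)$ containing $i$ but not $i^-$, and a member $R(j',\alpha)$ containing $i^+$ but not $i$. Let $J$ consist of these columns $j$ and $j'$, chosen for each $i$ in $I$. Then $(I,J)$ is a knot. This contradiction proves \ref{corner}.

Given $\mathcal C$ and $\mathcal C'$, remove the rows of $R_0$ one at a time using \ref{corner}. Give each row one of four labels to record which extremes it attained when it was removed. On the rows with a fixed label, taken in order of removal, both functions are monotone. Thus each member of $\mathcal C\cup\mathcal C'$ meets these rows in an initial or final segment.

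Do this for every pair of chains. There is then a subset $R_1$ of $R_0$, with $|R_1|\geq|R|/w\geq 2$, on which every labeling is constant. Any two of the sets $R(j,\alpha)\cap R_1$ are nested, are disjoint, or have union $R_1$. Fix a row of $R_1$, and replace each of these sets that contains it by its complement in $R_1$. Any two of the resulting sets are nested or disjoint, so $R_1$ has an ordering in which they are all intervals. Hence each $R(j,\alpha)$ separates at most two pairs of consecutive rows. Some two consecutive rows therefore differ in at most $2q|S|/(|R_1|-1)\leq 4qw|S|/|R|$ columns.
\end{proof}

We shall need to make the same pivot in two different matrices.

\begin{lemma}
\label{key}
For each integer $t$ and each $\varepsilon>0$, there is an integer $g$ with the following property. Let $A_1$ and $A_2$ be matrices over $\F$, with rows indexed by the disjoint union of $X$ and $R$, and columns indexed by the disjoint union of $Y$ and $S$. Suppose that
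\begin{enumerate}
\item[(i)] $|X|,|Y|\leq t$ and $|R|\geq\max\{g,\varepsilon|S|\}$;
\item[(ii)] any two rows of $A_1[R,S]$ differ in at least $g$ columns; and
\item[(iii)] a $1\times1$ or $2\times 2$ submatrix of $A_1[R,S]$ is singular if and only if the corresponding submatrix of $A_2[R,S]$ is.
\end{enumerate}
Then there are non-empty sets $I\subseteq R$ and $J\subseteq S$ of equal size such that, for each $\nu$ in $\{1,2\}$, the matrix $A_\nu[I,J]$ is non-singular and
\[
A_\nu[X,J]\,A_\nu[I,J]^{-1}A_\nu[I,Y]=0.
\]
\end{lemma}

\begin{proof}
Let $m=p\,|GL_4(\F)|$. Choose $n$, depending only on $q$ and $t$, large enough for the application of Ramsey's Theorem below. Define $w$ as in Lemma \ref{twins} with $\ell=q^{8n}$, and take $g>\max\{2w,4qw/\varepsilon\}$.

We choose pairs $(I_1,J_1),\ldots,(I_n,J_n)$ in $A_1[R,S]$ in turn. At step $b$, put two rows in the same class if they agree on $J_1\cup\cdots\cup J_{b-1}$, and put two columns in the same class if they agree on $I_1\cup\cdots\cup I_{b-1}$. There are at most $\ell$ classes of each kind. By (i), (ii), and Lemma \ref{twins}, there is a knot $(I_b,J_b)$ for these partitions. If $a<b$, then each row in $I_a$ is constant on every column class at step $b$, so it is not in $I_b$. Thus the sets $I_a$ are disjoint. Likewise, so are the sets $J_a$.

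Order each $I_a$ and each $J_a$. By the pigeonhole principle and Ramsey's Theorem, we may pass to a subsequence of $m$ pairs, renumbered $1,\ldots,m$ in the same order, for which the following holds. For each $\nu$ and all $a<b$, the matrices
\[
D_\nu=A_\nu[I_a,J_a]=A_\nu[I_b,J_b],\qquad U_\nu=A_\nu[I_a,J_b],\qquad L_\nu=A_\nu[I_b,J_a]
\]
do not depend on $a$ or $b$. Moreover, $A_\nu[X,J_a]$ and $A_\nu[I_a,Y]$ are the same for all $a$. For a row index $i$ and a column index $j$ of $D_1$, write $i_a$ and $j_a$ for the corresponding members of $I_a$ and $J_a$.

\begin{sublemma}
\label{nonzero}
The matrix $D_1-U_1$ has no zero row, and $D_1-L_1$ has no zero column.
\end{sublemma}

As $(I_2,J_2)$ is a knot, row $i_2$ has different entries in two columns of $J_2$ that were in the same class when this knot was chosen. Row $i_1$ has equal entries in these columns. Thus row $i$ of $D_1$ differs from row $i$ of $U_1$. The argument for columns is symmetric, so \ref{nonzero} holds.

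\begin{sublemma}
\label{samezeros}
The matrices $D_1-U_1$ and $D_2-U_2$ have their zero entries in the same positions, as do $D_1-L_1$ and $D_2-L_2$.
\end{sublemma}

Let $d$ and $u$ be the $(i,j)$-entries of $D_\nu$ and $U_\nu$. Then
\[
A_\nu[\{i_1,i_2\},\{j_2,j_3\}]=\begin{pmatrix}u&u\\ d&u\end{pmatrix}.
\]
We have $d=u$ exactly when either $d$ and $u$ are both zero, or $u\neq 0$ and this matrix is singular. By (iii), this condition does not depend on $\nu$. The same argument using rows $i_2,i_3$ and columns $j_1,j_2$ completes the proof of \ref{samezeros}.

Form a bipartite directed graph on the row and column indices of $D_1$. It has an arc from $i$ to $j$ when $(D_1-U_1)_{ij}\neq0$, and an arc from $j$ to $i$ when $(D_1-L_1)_{ij}\neq 0$. By \ref{nonzero}, it has a directed cycle. Let a shortest such cycle have row set $I'$ and column set $J'$. Then $|I'|=|J'|\leq 4$, and the only arcs within $I'\cup J'$ are those of the cycle. By \ref{samezeros}, for both values of $\nu$, each of $(D_\nu-U_\nu)[I',J']$ and $(D_\nu-L_\nu)[I',J']$ has exactly one non-zero entry in each row and column. These matrices are therefore non-singular.

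Let $I=\{i_a:i\in I',\,1\leq a\leq m\}$ and $J=\{j_a:j\in J',\,1\leq a\leq m\}$. Then $A_\nu[I,J]$ has the form of $T$ in Lemma \ref{periodic}. Also $A_\nu[X,J]=V_\nu P^{\top}$ and $A_\nu[I,Y]=PW_\nu$ for some matrices $V_\nu$ and $W_\nu$. The result follows from that lemma.
\end{proof}

The main consequence of Lemma \ref{key} is the following.

\begin{lemma}
\label{rigid}
For each $\varepsilon>0$, there is an integer $g$ with the following property. Let $N_1$ and $N_2$ be $\F$-representable matroids on $E$, where $N_1$ has positive rank and all its cocircuits have at least $g$ elements. If $N_1\ba e=N_2\ba e$ for at least $\varepsilon|E|$ elements $e$, then $N_1=N_2$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of these elements. As $|Z|\geq\varepsilon g$, we may assume that $Z$ is large. Take distinct $e$ and $f$ in $Z$. Each of $E-e$, $E-f$, and $E-\{e,f\}$ has rank $r(N_1)$ in both matroids. Thus $r(N_2)=r(N_1)$, and the matroids have a common basis. Moreover, every set that is a basis of exactly one of them contains $Z$.

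Assume there is such a set. In the matroid of which it is a basis, we can reach it from a common basis by single-element exchanges. Hence there are a common basis $B$ and elements $x\in B$ and $y\notin B$ such that $(B-x)\cup y$ is a basis of exactly one of the matroids. Let $A_1$ and $A_2$ be reduced representations of $N_1$ and $N_2$ with respect to $B$. Exactly one of them has a zero $(x,y)$-entry.

Let $R=Z-y$ and $S=E-(B\cup y)$. Then $R\subseteq B-x$. If $I$ meets $R$, then $(B-I)\cup J$ does not contain $Z$ for any $J\subseteq E-B$. Therefore corresponding square submatrices of $A_1$ and $A_2$ that use a row of $R$ are both singular or both non-singular.

Any two rows of $A_1[R,S]$ differ in at least $g-3$ columns, and $|R|\geq\varepsilon|E|/2$. So, for large $g$, we may apply Lemma \ref{key} to the rows in $R\cup x$, with $X=\{x\}$ and $Y=\{y\}$. For the resulting sets $I$ and $J$,
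\[
\det A_\nu[I\cup x,J\cup y]=\pm(A_\nu)_{xy}\det A_\nu[I,J].
\]
This is zero for exactly one $\nu$, although $I$ meets $R$. This contradiction completes the proof.
\end{proof}

The next two corollaries are weak forms, with connectivity in place of branch width, of the two conjectures discussed in \cite{GH}.

\begin{corollary}
\label{nonrep}
There is an integer $k$ with the following property. If a $k$-connected matroid $M$ is obtained from an $\F$-representable matroid $N$ by toggling $H$, then $M$ is not $\F$-representable. Moreover, $H$ is the set of elements $e$ for which $M\ba e$ is $\F$-representable.
\end{corollary}

\begin{proof}
For the first assertion, we may assume, by duality, that $|H|\geq|E(M)|/2$. If $M$ were $\F$-representable, then Lemmas \ref{toggle}(i) and \ref{rigid} would give $M=N$. After increasing $k$ by one, we get the second assertion from the first and Lemma \ref{toggle}.
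\end{proof}

\begin{corollary}
\label{flexible}
For each matroid $N_0$, there is an integer $k$ such that every $k$-connected $\F$-representable matroid $N$ with an $N_0$-minor has an element $e$ for which both $N\ba e$ and $N/e$ have $N_0$-minors.
\end{corollary}

\begin{proof}
Choose a basis $B$ and a reduced representation $A$ of $N$ with respect to $B$ having a submatrix $A[X,Y]$ that is a reduced representation of $N_0$. Let $R$ and $S$ index the other rows and columns. By duality, we may assume that $|R|\geq|S|$. For large $k$, Lemma \ref{key} applies with $A_1=A_2=A$. By \eqref{schur}, pivoting on the resulting submatrix $A[I,J]$ leaves $A[X,Y]$ unchanged. An element of $I$ labels a row before the pivot and a column after it, so it has the required property.
\end{proof}

\section{Main Result}
\label{main}

In this section, we prove Theorems \ref{structure}, \ref{excluded}, and \ref{global}. Thus $\F$ is a finite prime field or $GF(4)$, and $\cM$ is as in the introduction. We begin by finding a representable matroid that accounts for a positive proportion of the representable deletions. Let $m=2c+1$, where $c$ is given by Theorem \ref{fewreps}.

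\begin{lemma}
\label{many}
Let $M$ be $(2m+4)$-connected, and let $Z$ be a set of at least $m^4+2$ elements $e$ for which $M\ba e$ is $\F$-representable. Then there is an $\F$-representable matroid $N$, with the same ground set and rank as $M$, such that $N\ba e=M\ba e$ for at least $|Z|/m^3$ elements $e$.
\end{lemma}

\begin{proof}
Deleting at most $2m$ elements from $M$ leaves a $4$-connected matroid of rank $r(M)$. For each $e$ in $Z$, fix a representation $A_e$ of $M\ba e$. For distinct elements $e$ and $f$ of a subset $S$ of $Z$, say that $e$ and $f$ \textit{agree off $S$} if $A_e\ba(S-e)$ and $A_f\ba(S-f)$ are equivalent. Let $G$ be the graph on $Z$ in which $e$ and $f$ are adjacent if they agree off $\{e,f\}$.

Suppose $e$ and $f$ are non-adjacent. Consider the $m$-element sets $S$ off which they agree. By the uniqueness in Lemma \ref{glue}, applied to $M\ba\{e,f\}$, no two of the sets $S-\{e,f\}$ are disjoint. Hence these sets $S$ form a proportion at most $(m-2)^2/(|Z|-2)$ of the $m$-element subsets of $Z$ that contain $\{e,f\}$.

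Now choose an $m$-element subset $S$ of $Z$ uniformly at random. The probability that two non-adjacent elements of $S$ agree off $S$ is at most
\[
\binom m2\frac{(m-2)^2}{|Z|-2}\leq\frac12.
\]
By Theorem \ref{fewreps}, some three elements of $S$ always agree pairwise off $S$. Thus $S$ contains a triangle of $G$ with probability at least $1/2$. The proportion of the three-element subsets of $Z$ that are triangles is therefore at least $1/\bigl(2\binom m3\bigr)\geq 3/m^3$. It follows that some edge $ef$ is in at least $3(|Z|-2)/m^3\geq|Z|/m^3$ triangles.

By Lemma \ref{glue}, there is a matrix $A$ such that $A\ba e$ and $A\ba f$ are equivalent to $A_e$ and $A_f$. Let $N=M[A]$. Suppose $\{e,f,z\}$ is a triangle of $G$. Then $A\ba z$ and $A_z$ become equivalent when $e$ is deleted, and also when $f$ is deleted. By Lemma \ref{glue}, applied to $M\ba z$, they are equivalent. Hence $N\ba z=M\ba z$.
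\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $n=|E(M)|$, so $n\geq 2k$. By duality, we may assume that $M\ba e$ is $\F$-representable for at least $\varepsilon n/2$ elements $e$. For large $k$, Lemma \ref{many} gives a matroid $N$ with $N\ba z=M\ba z$ for at least $\varepsilon n/(2m^3)$ elements $z$.

Let $(N_1,N_2)$ be $(M\ba e,N\ba e)$ or $(M/e,N/e)$ for some element $e$, and suppose $N_1$ is $\F$-representable. Then $N_1$ is $(k-1)$-connected. Moreover, for large $k$, we have $N_1\ba z=N_2\ba z$ for at least $\varepsilon n/(4m^3)$ elements $z$. Thus $N_1=N_2$ by Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{toggle}(i), $\cR(\cM)\subseteq\cZ(\cM)$. Now let $M$ be a $k$-connected member of $\cZ(\cM)$, where $k$ is large. Let $H$ be the set of elements $e$ with $M\ba e\in\cM$. Then $M/e\in\cM$ for all $e\notin H$. Let $N$ be given by Theorem \ref{global} with $\varepsilon=1$.

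Let $X$ be a set of size $r(M)$ other than $H$. If there is an element $e$ in $H-X$, then $M\ba e=N\ba e$, so $X$ is a basis of both $M$ and $N$ or of neither. Otherwise, there is an element $e$ in $X-H$. Then $M/e=N/e$. As $r(M)=r(N)$, the element $e$ is a loop in neither matroid, and the same conclusion holds. Since $M$ has a basis other than $H$, Lemma \ref{onebasis} shows that either $M=N$, or $M$ is obtained from $N$ by toggling $H$.

It remains to show that $N\in\cM$. The matroid $N$ is $\F$-representable and $(k-1)$-connected. Also $N\ba e$ or $N/e$ is in $\cM$ for every $e$. By Corollary \ref{flexible}, $N$ has none of the finitely many minors forbidden in the definition of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excluded}]
Every matroid considered below is $(k-4)$-connected, and we take $k$ large enough for Theorem \ref{structure} and Corollary \ref{nonrep} to apply to all of them. Call such a matroid a \textit{toggle at $H$} if it is obtained from a member of $\cM$ by toggling $H$. By Corollary \ref{nonrep}, a toggle is not in $\cM$, and it determines its set $H$. By Lemma \ref{toggle}, contracting an element $e$ of $H$, or deleting an element $e$ outside $H$, gives a toggle at $H-e$. All other single-element minors of a toggle are in $\cM$.

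Suppose a $k$-connected matroid $M$ is obtained from a member $N$ of $\cM$ by toggling two complementary sets. Each element $e$ is in exactly one of these sets. Thus $M\ba e$ and $N\ba e$ differ in exactly one basis, as do $M/e$ and $N/e$. By Lemma \ref{onebasis}, both $M\ba e$ and $M/e$ are toggles, so both are in $\cZ(\cM)-\cM$. Hence $M$ is an excluded minor for $\cZ(\cM)$.

Conversely, let $M$ be a $k$-connected excluded minor for $\cZ(\cM)$, with ground set $E$. It has an element $e$ such that neither $M\ba e$ nor $M/e$ is in $\cM$. By Theorem \ref{structure}, there are sets $H_1$ and $H_2$, with $e\in H_2-H_1$, such that $M\ba e$ is a toggle at $H_1$ and $M/e$ is a toggle at $H_2-e$. If $f\in H_1\cap H_2$, then $M/f\ba e$ and $M/f/e$ are both toggles. This gives the contradiction that $M/f\notin\cZ(\cM)$. Similarly, if $f\notin H_1\cup H_2$, then $M\ba f\notin\cZ(\cM)$. Therefore $H_2=E-H_1$. We show next that
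\begin{quote}
$(*)$ for $H$ in $\{H_1,H_2\}$ and $f$ in $E$, the matroid $M'$ is a toggle at $H-f$, where $M'$ is $M/f$ if $f\in H$, and is $M\ba f$ otherwise.
\end{quote}
This holds when $f=e$, so assume $f\neq e$. Let $M''$ be $M'/e$ if $e\in H$, and $M'\ba e$ otherwise. By removing $e$ before $f$, we see that $M''$ is a toggle at $H-\{e,f\}$. Thus $M'\notin\cM$, so Theorem \ref{structure} implies that $M'$ is a toggle at some set $H'$. As $M''\notin\cM$, we have $e\in H'$ if and only if $e\in H$, and $M''$ is a toggle at $H'-e$. Hence $H'-e=H-\{e,f\}$, so $H'=H-f$ and $(*)$ holds.

By $(*)$, for every $f$ in $H_2$, the set $H_1$ is a circuit-hyperplane or a free basis of $M\ba f$. As $|H_2|\geq2$ and $r(M\ba f)=r(M)$, it is a circuit-hyperplane or a free basis of $M$. Toggle it to obtain $M_1$. For every $f$ in $H_1$, we have $M_1\ba f=M\ba f$. So the same argument allows us to toggle $H_2$ in $M_1$, obtaining a matroid $N$.

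By $(*)$, every single-element deletion and contraction of $N$ is in $\cM$. Thus $N\in\cZ(\cM)$, and $N$ is not a toggle. By Theorem \ref{structure}, $N\in\cM$. We conclude that $M\in\cD(\cM)$.
\end{proof}

\section{The Complexity of $\cD(\cM)$ and $\cR(\cM)$}
\label{complexity}

In this section, $\F$ is again an arbitrary finite field. We first show that the matroids appearing in our theorems exist for every $k$. The following lemma is a routine estimate.

\begin{lemma}
\label{random}
Let $A$ be a $d\times d$ matrix whose entries are chosen independently and uniformly from a fixed subset of $\F$ with at least two elements. For fixed $k\geq 2$, the probability that $M[I_d|A]$ is $k$-connected tends to one as $d\to\infty$.
\end{lemma}

\begin{proof}
For a set $I$ of rows and a set $J$ of columns, write $\bar I$ and $\bar J$ for the other rows and columns. Consider the condition that
\begin{equation}
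\label{ranks}
\rank A[I,\bar J]\geq\min\{|I|,k\}\quad\text{whenever}\quad |J|\leq\min\{d/2,\,|I|+k\}.
\end{equation}
If this fails with $|I|=a$, then some $\min\{a,k\}-1$ rows of $A[I,\bar J]$ span its other rows, of which there are at least $a/k$. A random row of this submatrix lies in a given subspace of dimension at most $k$ with probability at most $2^{k-d/2}$. Thus \eqref{ranks} fails with probability at most
$\sum_{a\geq1}(d+1)^{2a+2k}\,2^{(k-d/2)a/k}$, which tends to zero.

Suppose $d\geq 2k$, and both $A$ and $A^\top$ satisfy \eqref{ranks}. Recall that $\lambda(I\cup J)=\rank A[I,\bar J]+\rank A[\bar I,J]$. By symmetry, it suffices to consider the case when $|I|+|J|\leq d$ and $|J|\leq|I|$. If $|I|\geq k$, then the first term is at least $k$. Otherwise, the two terms are $|I|$ and $|J|$.
\end{proof}

Oxley and Taylor \cite{OT} showed that doubly relaxed binary matroids can have arbitrarily large binary projective geometries as minors. The first part of the next result extends this.

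\begin{theorem}
\label{exist}
Let $k\geq 3$, and let $N_0$ be an $\F$-representable matroid.
\begin{enumerate}
\item[(i)] Infinitely many $k$-connected matroids with an $N_0$-minor can be obtained from $k$-connected $\F$-representable matroids by relaxing two complementary circuit-hyperplanes.
\item[(ii)] If $|\F|>2$, then infinitely many $k$-connected matroids can be obtained from $\F$-representable matroids by tightening a free basis.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ has no zero entries, then $M[I_d|A]$ has a free basis. So (ii) follows from Lemmas \ref{random} and \ref{toggle}(ii).

For (i), let $r=d+2$ be a large multiple of the characteristic of $\F$, and let $A$ be a uniformly random $d\times d$ matrix over $\F$. Take disjoint $r$-element sets $X$ and $Y$. Let $V_X$ be the space of vectors in $\F^X$ with coordinate sum zero, so $V_X$ contains the all-ones vector $\mathbf 1$. Fix distinct $x_1$ and $x_2$ in $X$. For $u$ in $V_X$, let $\bar u$ be the restriction of $u-u(x_1)\mathbf 1$ to $X-\{x_1,x_2\}$. The map $u\mapsto\bar u$ takes $V_X$ onto $\F^d$, and its kernel is spanned by $\mathbf 1$. Define $V_Y$, $y_1$, $y_2$, and $\bar v$ similarly. Let $N$ be the rank-$r$ matroid represented by a matrix with row space
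\[
W=\{(u,v)\in V_X\times V_Y:\bar v=\bar uA\}.
\]
Then $N/\{x_1,y_1\}\ba\{x_2,y_2\}=M[I_d|A]$.

With probability exceeding $1/4$, the matrix $A$ is non-singular. In that case, the vectors of $W$ that vanish on $X$ are the multiples of $(0,\mathbf 1)$, so $X$ is a hyperplane. As $|X|=r$ and $(\mathbf 1,0)\in W^\perp$, it is also a circuit. Likewise, $Y$ is a circuit-hyperplane.

Both $W$ and $W^\perp$ lie in $V_X\times V_Y$. Fix a vector of this space that is not spanned by $(\mathbf 1,0)$ and $(0,\mathbf 1)$. The condition that it is in $W$ has the form $b=aA$ for fixed vectors $a$ and $b$, not both zero. The condition that it is in $W^\perp$ has the same form with $A^\top$ in place of $A$. Each has probability at most $|\F|^{-d}$. Thus, with probability tending to one, $N$ has no circuit or cocircuit with at most $k+3$ elements. Also with probability tending to one, $M[I_d|A]$ is $k$-connected and $A$ contains a reduced representation of $N_0$ as a submatrix.

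Choose $A$ with all of these properties. If $|Z|\leq k+3$, then $\lambda_N(Z)=|Z|$. If $Z$ and its complement both have at least $k+4$ elements, then the minor $M[I_d|A]$ shows that $\lambda_N(Z)\geq k-1$. Hence $N$ is $k$-connected. Relaxing $X$ and $Y$ decreases no value of $\lambda$, and does not alter $N\ba\{x_2,y_2\}$. This proves (i).
\end{proof}

Distinct excluded minors are incomparable, so two relaxations are enough to produce an infinite antichain. Our last result shows that one is enough, answering the question in \cite{OT}.

\begin{theorem}
\label{antichain}
There is an infinite antichain of matroids, each of which is obtained from a binary matroid by relaxing one circuit-hyperplane.
\end{theorem}

\begin{proof}
For $n\geq 9$, let $H_n$ and $K_n$ be the vertex classes of a cycle of length $2n$, and let $Q_n$ be its $H_n\times K_n$ adjacency matrix over $GF(2)$. Let $N_n$ be the rank-$n$ binary matroid on $H_n\cup K_n$ represented by a matrix with row space
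\[
\{(u,\,uQ_n+\alpha\mathbf 1):u\in GF(2)^{H_n}\text{ has even weight and }\alpha\in GF(2)\}.
\]
As in the last proof, $H_n$ is a circuit-hyperplane. Relax it to obtain $M_n$.

Take two-element subsets $I$ of $H_n$ and $J$ of $K_n$. The set $(H_n-I)\cup J$ is a basis exactly when no non-zero vector of the row space vanishes on it. This holds if and only if the entries of $Q_n[I,J]$ have odd sum. In that case, $(M_n/(H_n-I))|(I\cup J)\cong U_{2,4}$. Such a pair $(I,J)$ can be chosen to avoid any given element. Together with Lemma \ref{toggle}(i), this shows that $M_n\ba e$ is binary if and only if $e\in H_n$, and that $M_n/e$ is binary if and only if $e\in K_n$.

Suppose $M_m\cong M_n/C\ba D$, where $9\leq m<n$, and identify these two matroids. As $M_m$ is non-binary, $C\subseteq H_n$ and $D\subseteq K_n$. The last paragraph now gives $H_m=H_n-C$ and $K_m=K_n-D$. It also shows that every $2\times2$ submatrix of
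\[
Q=Q_m+Q_n[H_m,K_m]
\]
has even sum. Thus any two rows of $Q$ are equal or complementary. Each row of $Q$ has at most four ones and $m\geq 9$, so all rows are equal. Each column also has at most four ones, so $Q=0$. Hence a cycle of length $2n$ contains a cycle of length $2m$. This contradiction shows that $\{M_n:n\geq9\}$ is an antichain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} B. Alecu and V. Lozin, Understanding lettericity I: a structural hierarchy, arXiv:2106.03267.

\bibitem{atminas} A. Atminas, Classes of graphs without star forests and related graphs, Discrete Math. 345 (2022) 113089.

\bibitem{CMZW} B. Clark, D. Mayhew, S. van Zwam, and G. Whittle, The structure of $\{U_{2,5},U_{3,5}\}$-fragile matroids, SIAM J. Discrete Math. 30 (2016) 1480--1508.

\bibitem{GGK} J.F. Geelen, A.M.H. Gerards, and A. Kapoor, The excluded minors for $GF(4)$-representable matroids, J. Combin. Theory Ser. B 79 (2000) 247--299.

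\bibitem{GGW} J. Geelen, B. Gerards, and G. Whittle, Solving Rota's Conjecture, Notices Amer. Math. Soc. 61 (2014) 736--743.

\bibitem{GH} J. Geelen and F. Hoersch, Matroid fragility and relaxations of circuit hyperplanes, arXiv:1805.03263.

\bibitem{GW} J. Geelen and G. Whittle, Inequivalent representations of matroids over prime fields, Adv. in Appl. Math. 51 (2013) 1--175.

\bibitem{kahn} J. Kahn, A problem of P. Seymour on nonbinary matroids, Combinatorica 5 (1985) 319--323.

\bibitem{kahn4} J. Kahn, On the uniqueness of matroid representations over $GF(4)$, Bull. London Math. Soc. 20 (1988) 5--10.

\bibitem{KL} S.R. Kingan and M. Lemos, Almost-graphic matroids, Adv. in Appl. Math. 28 (2002) 438--477.

\bibitem{MWZ} D. Mayhew, G. Whittle, and S. van Zwam, Stability, fragility, and Rota's Conjecture, J. Combin. Theory Ser. B 102 (2012) 760--783.

\bibitem{list} J.G. Oxley, A characterization of a class of non-binary matroids, J. Combin. Theory Ser. B 49 (1990) 181--189.

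\bibitem{book} J. Oxley, {\it Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\bibitem{OT} J. Oxley and J. Taylor, On two classes of nearly binary matroids, European J. Combin. 36 (2014) 251--260.

\bibitem{truemper} K. Truemper, Alpha-balanced graphs and matrices and $GF(3)$-representability of matroids, J. Combin. Theory Ser. B 32 (1982) 112--139.

\end{thebibliography}
\end{document}
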